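\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ag}{\mathfrak a}
\newcommand{\pg}{\mathfrak p}
\newcommand{\zg}{\mathfrak z}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\Rw}{\mathfrak R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\mcc}{mcc}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
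\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On distinguished orbits beyond nice spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a nonzero vector in a representation of a real reductive Lie group $G$, and let $\beta$ be the point of least norm in the convex hull of the weights of $w$. Fern\'andez-Culma proved that, if the action is rational and $w$ is nice, then $G\cdot w$ is distinguished exactly when $\beta$ lies in the relative interior of that hull. We prove the same criterion, without rationality, for the larger class of \emph{deep} elements. These are defined by explicit linear inequalities, and their weights may differ by roots. The constant in the inequalities is optimal in type $A_1$, and optimal up to a factor of two in type $A_n$. For generic forms with prescribed monomials we find the exact threshold, in any number of variables. We also show that the convex hull decides the semistability of a generic tensor with prescribed support, for all supports, if and only if the two largest dimensions of the format are equal.
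\end{abstract}

\maketitle

\section{Introduction}

Let a real reductive Lie group $G$ act linearly on $V$, with moment map $m$. An orbit is \emph{distinguished} when it contains a critical point of $\|m\|^2$. Nonzero closed orbits are distinguished, and so are the orbits of the nilpotent Lie brackets that admit a nilsoliton metric \cite{La}. Nikolayevsky \cite{Ni} showed that, for a Lie algebra with a nice basis, the existence of such a metric is a question of convex geometry. Fern\'andez-Culma \cite[Theorem 3.14]{FC} extended this to rational representations of real reductive algebraic groups. If $w$ is a \emph{nice} element, $\Rw(w)$ is its set of weights and $\beta$ is the point of least norm in their convex hull, then
\begin{equation}\label{crit}
G\cdot w\text{ is distinguished}\iff \beta\in\inte\CH(\Rw(w)).
\end{equation}

Niceness says that $m$ stays diagonal along the torus orbit of $w$, so that the problem becomes abelian. A reduction to a torus, by orthogonality or by symmetry, also underlies the related results of Dadok and Kac \cite{DK}, Franz \cite{Fr}, B\"urgisser and Ikenmeyer \cite{BI}, and Derksen and Makam \cite{DM}. For arbitrary vectors there are Hilbert--Mumford criteria, now available for non-rational actions \cite{BL,BW}, and a minimax formula \cite{SDW}. These involve the weights of $w$ with respect to all maximal tori.

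The aim of this paper is to prove \eqref{crit}, with a single torus, when the problem does not become abelian. Theorem \ref{main} establishes it for every real reductive representation as soon as
\[
\sum_\alpha c_\alpha\,\varepsilon_\gamma(w_\alpha)>\hgt(\hg)\sum_\alpha c_\alpha\kappa_\alpha
\qquad\text{for all indivisible roots $\gamma$ of $\hg$.}
\]
Here $\beta=\sum c_\alpha\alpha$ is a convex combination, $\hg$ is a subalgebra detecting $w$ in the sense of Jablonski \cite{Ja}, and $\hgt(\hg)$ is the largest height of its roots. The integer $\varepsilon_\gamma(w_\alpha)$ counts how far the weight component $w_\alpha$ can be raised along $\gamma$. The integer $\kappa_\alpha$ is an interpolation degree, which is at most $1$ for affinely independent weights and for generic coefficients. One may always take $\hg=\ggo$. For a nice element one may take $\hg$ abelian, and then there is no inequality to check.

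Section \ref{sec4} gives examples. It also shows that \eqref{crit} is false without some hypothesis, even for affinely independent weights, and that $\hgt(\hg)$ cannot be replaced by $\hgt(\hg)/2$. We do not determine the best constant in higher rank.

In Section \ref{sec5} we turn to forms, where the threshold drops to $1$ and is exact (Theorem \ref{forms}). When $\beta$ is the barycenter of the simplex of monomials this is the classical stability problem, for which Lee \cite{Le} and Park \cite{Pa} gave criteria in terms of singularities. Our concern is arbitrary $\beta$, and hence mainly the null cone. Theorem \ref{strata} identifies the stratum of a generic form also in a range below the threshold, and Theorem \ref{tensors} is the statement on tensors. The Appendix contains the argument modulo a prime that these two results need.

\section{Preliminaries}

Let $G=K\exp(\pg)$ be a real reductive Lie group and $V$ a real reductive representation, as in \cite[Section 2]{FC}. Neither is assumed to be algebraic. We write $\pi$ for the action of $\ggo=\mathfrak k\oplus\pg$ and $\theta$ for the Cartan involution. Both $V$ and $\ggo$ carry inner products for which $K$ acts by isometries, $\pg$ acts by symmetric operators, and $\mathfrak k\perp\pg$. Fix a maximal abelian subspace $\ag\subseteq\pg$ and put $A=\exp\ag$. Roots and weights are regarded as elements of $\ag$. The moment map $m\colon V\setminus\{0\}\to\pg$ is defined by
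\[
\ip{m(v)}{X}=\ip{\pi(X)v}{v}/\|v\|^2,\qquad X\in\ggo,
\]
and $F=\|m\|^2$. We use the following known facts.

\begin{theorem}[{\cite{HSS}; \cite[Theorems 1.1 and 1.3]{BL}}]\label{known}\hfill
\begin{enumerate}
\item The gradient of $F$ at $v$ is a positive multiple of $\pi(m(v))v-F(v)v$. Thus $v$ is critical if and only if $\pi(m(v))v\in\RR v$.
\item Let $\Sc_\beta$ be the set of vectors whose negative gradient trajectory converges to a critical point with moment in $\Ad(K)\beta$. These strata partition $V\setminus\{0\}$ and are invariant under $G$ and under scaling. A nonzero point of $\overline{\Sc_\beta}\setminus\Sc_\beta$ lies in some $\Sc_{\beta'}$ with $\|\beta'\|>\|\beta\|$.
\item If $m(v)=0$, then $G\cdot v$ is closed. If $0\in\overline{G\cdot v}$, then $\exp(t\lambda)v\to0$ as $t\to\infty$ for some $\lambda\in\pg$.
\end{enumerate}
\end{theorem}

\begin{notation}
Let $w=\sum_{\alpha\in\Rw(w)}w_\alpha$ be the decomposition of $w\ne0$ into nonzero weight vectors. We write $\CH$ for convex hull, $\inte$ for relative interior, and $\beta=\mcc(\Rw(w))$ for the point of least norm in $\CH(\Rw(w))$. Thus $\ip{\alpha}{\beta}\ge\|\beta\|^2$ for $\alpha\in\Rw(w)$. Let $\Rw_0(w)$ consist of the weights on the face that has $\beta$ in its relative interior, and put
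\[
w_0=\sum_{\alpha\in\Rw_0(w)}w_\alpha,\qquad
\ag_0=\{X\in\ag:\ip{\alpha-\beta}{X}=0\text{ for all }\alpha\in\Rw_0(w)\}.
\]
Then $\beta\in\ag_0$. Fix $\zeta\in\ag_0$ with $\ip{\alpha-\beta}{\zeta}>0$ for all $\alpha\in\Rw(w)\setminus\Rw_0(w)$. Applying $\exp(-t\zeta)$ shows that $w_0\in\overline{\RR_{>0}G\cdot w}$.

For $\lambda\in\pg$, let $\deg_\lambda v$ be the largest eigenvalue of $\pi(\lambda)$ in whose eigenspace $v$ has a nonzero component, with $\deg_\lambda0=-\infty$.
\end{notation}

The next lemma is standard, but we shall reuse its proof.

\begin{lemma}\label{lower}
We have $F\ge\|\beta\|^2$ on $G\cdot w$. If $\overline{\RR_{>0}G\cdot w}$ contains a critical point with moment $\beta$, then $w\in\Sc_\beta$.
\end{lemma}

\begin{proof}
Take an Iwasawa decomposition $G=KAN$ for which $\beta$ is dominant. Every weight $\alpha$ of a vector $y\in AN\cdot w$ satisfies $\ip{\alpha}{\beta}\ge\|\beta\|^2$. Hence $\ip{m(y)}{\beta}\ge\|\beta\|^2$, which gives the first claim. If $w\in\Sc_{\beta'}$, then $\|\beta'\|\ge\|\beta\|$, because the gradient flow preserves $\RR_{>0}G\cdot w$. The second claim now follows from Theorem \ref{known}(2).
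\end{proof}

\section{The criterion for deep elements}

We first reduce \eqref{crit} to an inequality for the degrees of the unipotent translates of $w$, and then estimate those degrees. The following notion is the linear case of one in \cite{Ja}.

\begin{definition}
A $\theta$-stable subalgebra $\hg$ with $\ag\subseteq\hg\subseteq\ggo$ \emph{detects} $w$ if $w$ lies in a $\pi(\hg)$-invariant subspace $U$ such that $m(U\setminus\{0\})\subseteq\hg$.
\end{definition}

Every vector is detected by $\ggo$. The nice elements of \cite{FC} are exactly the vectors detected by $\ag$.

For the rest of this section fix $w$, $\hg$ and $U$. Let $\Delta(\hg)$ be the restricted root system of $\hg$, and let $\zg$ be the centralizer of $\ag_0$ in $\hg$. For $\xi\in\ag$ put
\[
\ngo_\xi(\hg)=\bigoplus_{\ip{\gamma}{\xi}>0}\hg_\gamma,\qquad N_\xi(\hg)=\exp\ngo_\xi(\hg),
\]
and use the same notation for $\zg$ and $\ggo$.

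\begin{proposition}\label{exist}
Suppose that $\deg_\xi(uw_0)\ge\ip{\beta}{\xi}$ for all $\xi\in\ag$ and $u\in N_\xi(\zg)$. Then $w\in\Sc_\beta$. If the inequality is strict whenever $u\ne1$, then $\exp(\lambda)w_0$ is a critical point with moment $\beta$ for some $\lambda\in\zg\cap\pg$.
\end{proposition}

\begin{proof}
We follow the Kempf--Ness method. Let $\pg'$ and $\ag'$ be the orthogonal complements of $\ag_0$ in $\zg\cap\pg$ and in $\ag$. Since $\ag_0$ is central in $\zg$, the subspace $[\pg',\pg']+\pg'$ is an ideal of $\zg$ containing all its root spaces. The corresponding connected subgroup is a real reductive group $G'=K'\exp(\pg')$ with $K'\subseteq K$.

Let $0\neq\lambda\in\pg'$, and choose $k\in K'$ with $\xi_1=\Ad(k)\lambda\in\ag'$. By the Bruhat decomposition, the Weyl translates of the big cell cover $G'$. So $k=qu_1\sigma$, where $\sigma\in K'$ normalizes $\ag'$, $u_1\in N_{\xi_1}(\zg)$, and $q$ lies in the parabolic subgroup opposite to $N_{\xi_1}(\zg)$. That subgroup preserves $\deg_{\xi_1}$. With $\xi=\Ad(\sigma^{-1})\xi_1$ and $u=\sigma^{-1}u_1\sigma\in N_\xi(\zg)$ we obtain
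\[
\deg_\lambda w_0=\deg_{\xi_1}(kw_0)=\deg_\xi(uw_0).
\]
Note that $\ip{\beta}{\xi}=0$. If $u=1$ this degree is positive, because $\xi\notin\ag_0$ and $\beta\in\inte\CH(\Rw_0(w))$. So $\deg_\lambda w_0\ge0$ under the first hypothesis, and $\deg_\lambda w_0>0$ under the second.

Under the first hypothesis, Theorem \ref{known}(3) shows that a point $x$ of least norm in $\overline{G'\cdot w_0}$ is nonzero. Under the second, $\lambda\mapsto\|\exp(\lambda)w_0\|^2$ is convex and unbounded along every ray of $\pg'$. By compactness of the unit sphere, it exceeds $\|w_0\|^2$ outside some ball. It therefore attains its minimum, and we may take $x\in\exp(\pg')w_0$.

In both cases $m(x)\perp\pg'$ by minimality, and $m(x)\in\hg$ because $x\in U$. Moreover $\pi(X)x=\ip{\beta}{X}x$ for all $X\in\ag_0$. It follows that $m(x)$ commutes with $\ag_0$ and that its projection to $\ag_0$ is $\beta$. Hence $m(x)=\beta$ and $x$ is critical. Lemma \ref{lower} completes the proof.
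\end{proof}

The next proposition takes the place of the algebraic results used in \cite{FC}.

\begin{proposition}\label{converse}
Suppose that $w\in\Sc_\beta$ and that $G\cdot w$ is distinguished. Then $uw=w_0$ for some $\xi\in\ag_0$ and $u\in N_\xi(\hg)$.
\end{proposition}

\begin{proof}
Put $\xi=\zeta+M\beta$, with $M>0$ so large that $\xi$ and $\beta$ lie in a common closed Weyl chamber of $\ggo$. Let $G=KAN$ correspond to that chamber. There is a critical point $y\in AN\cdot w$, and $\|m(y)\|=\|\beta\|$ since $y\in\Sc_\beta$. As in Lemma \ref{lower} we have $\ip{m(y)}{\beta}\ge\|\beta\|^2$, so $m(y)=\beta$.

All eigenvalues of $\pi(\xi)$ occurring in $y$ are at least $\ip{\beta}{\xi}$, and their weighted mean is $\ip{m(y)}{\xi}=\ip{\beta}{\xi}$. So $y$ is an eigenvector with this eigenvalue. Write $y=lu_1w$, where $l$ centralizes $\xi$ and $u_1\in N_\xi(\ggo)$. Then $u_1w$ equals its component of eigenvalue $\ip{\beta}{\xi}$, which is $w_0$.

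It remains to replace $u_1$ by an element of $N_\xi(\hg)$. Let $Y\in\ggo_\gamma\cap\hg^\perp$ for a root $\gamma$, and let $v_1,v_2\in U$ have weights $\alpha$ and $\alpha+\gamma$. As in \cite[Theorem 4.5]{FC},
\[
\ip{\pi(Y)v_1}{v_2}=\ip{\pi(Y)(v_1+v_2)}{v_1+v_2}=0 .
\]
Hence $\pi(\mathfrak r)U\perp U$, where $\mathfrak r=\ngo_\xi(\ggo)\cap\hg^\perp$. Let $\mathfrak s$ be the annihilator of $w_0$ in $\mathfrak r$, and $\mathfrak q$ its orthogonal complement in $\mathfrak r$. The decomposition $\ngo_\xi(\ggo)=\ngo_\xi(\hg)\oplus\mathfrak q\oplus\mathfrak s$ is compatible with the positive grading by $\ad\xi$. Solving degree by degree, we can write
\[
u_1^{-1}=\exp(Y_1)\exp(Y_2)\exp(Y_3),\qquad Y_1\in\ngo_\xi(\hg),\ Y_2\in\mathfrak q,\ Y_3\in\mathfrak s .
\]
Then $\exp(Y_2)w_0=\exp(-Y_1)w\in U$. Suppose that $Y_2\ne0$, and let $Y'$ be its lowest homogeneous part. Then $\pi(Y')w_0$ is a nonzero homogeneous component of $\exp(Y_2)w_0$. It lies both in $U$ and in $U^\perp$, which is absurd. So $Y_2=0$, and $u=\exp(-Y_1)$ works.
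\end{proof}

To bound $\deg_\xi(uw)$ from below, we must control the cancellation among the vectors $uw_\alpha$.

\begin{notation}
For $u\in N_\xi(\hg)$, let $\Gamma(u)$ be the set of roots of $\hg$ in the convex cone spanned by the roots occurring in $\log u$. Put
\[
\omega(\xi,u)=\max_{\gamma\in\Gamma(u)}\ip{\gamma}{\xi},\qquad \omega(\xi,1)=0 .
\]
The nilpotent subalgebra $\ngo_{\Gamma(u)}=\bigoplus_{\gamma\in\Gamma(u)}\hg_\gamma$ raises $\deg_\xi$ by at most $\omega(\xi,u)$.

Two weights of $w$ are in the same \emph{class} if their difference lies in the lattice $\ZZ\Delta(\hg)$. Let $k_\alpha$ be the least degree of a polynomial on $\ag$ that equals $1$ at $\alpha$ and vanishes on the rest of the class of $\alpha$.
\end{notation}

\begin{definition}
The vector $w$ is \emph{general} if $\deg_\xi(uw_\alpha)\le\deg_\xi(uw)+\omega(\xi,u)$ for all $\alpha\in\Rw(w)$, $\xi\in\ag$ and $u\in N_\xi(\hg)$.
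\end{definition}

\begin{lemma}\label{cancel}\hfill
\begin{enumerate}
\item For every $w$ we have $\deg_\xi(uw_\alpha)\le\deg_\xi(uw)+k_\alpha\,\omega(\xi,u)$. In particular, $w$ is general if $\Rw(w)$ is affinely independent.
\item All vectors of $W=\bigoplus_\alpha\RR w_\alpha$ outside a proper algebraic subset are general.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w'$ be the sum of the components of $w$ in the class of $\alpha$. Then $uw'$ is a sum of weight components of $uw$, so $\deg_\xi(uw')\le\deg_\xi(uw)$. The vector $w_\alpha$ is obtained from $w'$ by applying a polynomial of degree $k_\alpha$ in the operators $\pi(X)$, $X\in\ag$. So $uw_\alpha$ is obtained from $uw'$ by applying the same polynomial in the operators $\pi(\Ad(u)X)$. Since $\Ad(u)X\in\ag+\ngo_{\Gamma(u)}$, the claim follows.

(2) We differentiate with respect to parameters, a device familiar from multiplicity estimates such as \cite{EKL}. For each of the finitely many possible sets $\Gamma=\Gamma(u)$, and each sum $V'$ of weight spaces of $V$, consider
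\[
I=\{(Y,v)\in\ngo_\Gamma\times W:\exp(Y)v\in V'\}.
\]
This set is algebraic, because $\pi(Y)$ is nilpotent. Decompose it into finitely many smooth semialgebraic manifolds. By Sard's theorem, the critical values of their projections to $W$ form a semialgebraic null set, which lies in a proper algebraic subset.

Let $v$ avoid all these subsets and have all its components nonzero. Given $\alpha$, $\xi$ and $u$, take $\Gamma=\Gamma(u)$ and $V'=\{x:\deg_\xi x\le\deg_\xi(uv)\}$. There is a smooth curve $(Y(t),v(t))$ in $I$ through $(\log u,v)$ with $\dot v(0)=v_\alpha$. Differentiating $\exp(Y(t))v(t)\in V'$ gives $uv_\alpha+\pi(Z)uv\in V'$ for some $Z\in\ngo_\Gamma$. This is the required bound.
\end{proof}

Against this possible loss we set the degree gained by each single weight vector.

\begin{definition}
Let $\gamma\in\Delta(\hg)$ be indivisible, that is, $\gamma/2\notin\Delta(\hg)$, and let $x\ne0$ have weight $\alpha$. The \emph{depth} $\varepsilon_\gamma(x)$ is the largest integer $e$ with the following property: for every nonzero $Y\in\hg_\gamma+\hg_{2\gamma}$, the vector $\exp(Y)x$ has a weight $\alpha+j\gamma$ with $j\ge e$.
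\end{definition}

If $2\gamma$ is not a root, $\varepsilon_\gamma(x)$ is simply the largest $e$ such that $\pi(Y)^ex\ne0$ for all nonzero $Y\in\hg_\gamma$. Let $\hgt(\hg)$ be the largest height of a root in $\Delta(\hg)$.

\begin{lemma}\label{edge}
For every $u\in N_\xi(\hg)\setminus\{1\}$ there is an indivisible $\gamma\in\Delta(\hg)$ such that $0<\omega(\xi,u)\le\hgt(\hg)\ip{\gamma}{\xi}$ and, for every vector $x\neq0$ of any weight $\alpha$,
\[
\deg_\xi(ux)\ge\ip{\alpha}{\xi}+\varepsilon_\gamma(x)\ip{\gamma}{\xi}.
\]
\end{lemma}

\begin{proof}
The cone spanned by $\Gamma(u)$ is pointed. Let $\gamma_1,\dots,\gamma_r$ be the indivisible roots on its extremal rays, and let $\gamma$ be one of them for which $\ip{\gamma}{\xi}$ is largest. Choose simple roots of $\Delta(\hg)$ that make $\xi$ dominant. A simple root $\sigma$ occurring in an element of $\Gamma(u)$ occurs in some $\gamma_i$, so $\ip{\sigma}{\xi}\le\ip{\gamma_i}{\xi}\le\ip{\gamma}{\xi}$. This proves the bound on $\omega$.

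Choose $X\in\ag$ that vanishes on $\gamma$ and is negative on the cone away from the ray of $\gamma$. As $t\to\infty$, the elements $u_t=\exp(tX)u\exp(-tX)$ converge to $\exp(Y)$, where $Y\ne0$ is the component of $\log u$ in $\hg_\gamma+\hg_{2\gamma}$. Since $x$ is a weight vector, $u_tx$ has the same weights as $ux$. So every weight of $\exp(Y)x$ is a weight of $ux$.
\end{proof}

\begin{definition}\label{deep}
Put $\kappa_\alpha=\min(k_\alpha,1)$ if $w$ is general, and $\kappa_\alpha=k_\alpha$ otherwise. We call $w$ \emph{deep} if there are a subalgebra $\hg$ detecting $w$ and a convex combination $\beta=\sum_{\alpha\in\Rw(w)}c_\alpha\alpha$ such that
\begin{equation}\label{D}
\sum_\alpha c_\alpha\,\varepsilon_\gamma(w_\alpha)>\hgt(\hg)\sum_\alpha c_\alpha\kappa_\alpha
\qquad\text{for every indivisible }\gamma\in\Delta(\hg).
\end{equation}
\end{definition}

We come to the main result.

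\begin{theorem}\label{main}
Let $w$ be a deep element of a real reductive representation of a real reductive Lie group $G$, and let $\beta=\mcc(\Rw(w))$. Then $G\cdot w$ is distinguished if and only if
\[
\beta\in\inte\CH(\Rw(w)).
\]
In either case $w\in\Sc_\beta$, and $G\cdot w_0$ is a distinguished orbit in $\Sc_\beta\cap\overline{\RR_{>0}G\cdot w}$.
\end{theorem}

\begin{proof}
Let $\xi\in\ag$ and $u\in N_\xi(\hg)\setminus\{1\}$. By Lemmas \ref{cancel} and \ref{edge},
\begin{align}
\deg_\xi(uw)&\ge\sum_\alpha c_\alpha\big(\deg_\xi(uw_\alpha)-\kappa_\alpha\,\omega(\xi,u)\big)\notag\\
&\ge\ip{\beta}{\xi}+\ip{\gamma}{\xi}\sum_\alpha c_\alpha\big(\varepsilon_\gamma(w_\alpha)-\hgt(\hg)\kappa_\alpha\big)>\ip{\beta}{\xi}.\label{rigid}
\end{align}
If $u\in N_\xi(\zg)$, then $u$ commutes with $\zeta$ and lies in $N_{\xi-M\zeta}(\hg)$. For large $M$ we have $\deg_{\xi-M\zeta}(uw)=\deg_\xi(uw_0)-M\ip{\beta}{\zeta}$. So \eqref{rigid} gives the strict hypothesis of Proposition \ref{exist}, and the last assertion follows.

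The condition $\beta\in\inte\CH(\Rw(w))$ says that $w=w_0$, so it is sufficient. Conversely, suppose that $G\cdot w$ is distinguished. Proposition \ref{converse} gives $uw=w_0$ with $\xi\in\ag_0$ and $u\in N_\xi(\hg)$. Then $\deg_\xi(uw)=\ip{\beta}{\xi}$, so $u=1$ by \eqref{rigid}, and $w=w_0$.
\end{proof}

\begin{remark}
A nice element is deep, since \eqref{D} is empty for $\hg=\ag$. In that case Proposition \ref{exist} finds the critical point in $A\cdot w_0$. So all of \cite[Theorem 3.14]{FC} holds without algebraicity.
\end{remark}

\section{How to find deep elements, and how deep they must be}\label{sec4}

Once the integers $\varepsilon_\gamma(w_\alpha)$ and $\kappa_\alpha$ are known, \eqref{D} is a linear feasibility problem in the $c_\alpha$. There is also a natural candidate for $\hg$. Let $\Lambda$ be the group generated by the differences of the weights of $w$. Then $\hg=\bigoplus_{\gamma\in\Lambda}\ggo_\gamma$ detects $w$, with $U$ the sum of the weight spaces indexed by $\Rw(w)+\Lambda$. Even the choice $\hg=\ggo$ gives a simple test.

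\begin{corollary}
Let $\Delta(\ggo)$ be reduced and irreducible, with Coxeter number $h=\hgt(\ggo)+1$. Suppose that $\pi(Y)^hw_\alpha\ne0$ for every nonzero root vector $Y$ and every $\alpha\in\Rw_0(w)$. Then \eqref{crit} holds for $\sum t_\alpha w_\alpha$ with $(t_\alpha)$ generic. It holds for $w$ itself if $\Rw(w)$ is affinely independent.
\end{corollary}

\begin{example}
Deepness does not restrict the set of weights. Let $v\ne0$ be any vector in any representation $V$, and let $X\in\ag$ be regular. The vector $v\otimes X^{\otimes N}\in V\otimes\ggo^{\otimes N}$ has the same weights as $v$, and its components have depth at least $N$. It is therefore deep for $N>\hgt(\ggo)\max k_\alpha$.
\end{example}

\begin{example}
Let $q\ge2$ and $r=q^2$. Consider the two-step nilpotent Lie algebra with basis $x_1,\dots,x_q,y_0,\dots,y_r,z_0,\dots,z_r$ and brackets
\[
[x_i,y_0]=z_0\ \text{ for all } i,\qquad [x_i,y_j]=z_j\ \text{ for } j\ge1,\ j\equiv i\pmod q .
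\]
This basis is not nice. The bracket is detected by the centralizer $\hg=\ag+\mathfrak{gl}_q(\RR)$ of the diagonal derivations. Put $c_\alpha=\frac1{q(r+1)}$ on the brackets of the first kind and $c_\alpha=\frac1{r+1}$ on the others. All weights have the same inner product with $\sum c_\alpha\alpha$, so this interior point is $\beta$. Condition \eqref{D} reads $\frac1q>\frac{q-1}{r+1}$, which is true. So the algebra admits a nilsoliton metric.
\end{example}

The next two examples limit any improvement of \eqref{D}. Both have affinely independent weights.

\begin{example}\label{rankone}
Let $\mathrm{GL}_2(\RR)$ act on $\mathrm{Sym}^2\RR^2$, and let $w=ax_1x_2+bx_1^2$ with $ab\neq0$. Its orbit is that of $x_1x_2$, so it is distinguished. However, $\beta=(1,1)$ is an endpoint of $\CH(\Rw(w))$. Both sides of \eqref{D} equal $1$. So the inequality must be strict, and the constant is optimal in type $A_1$.
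\end{example}

\begin{example}
Let $n\ge2$, and choose positive integers $a,b$ with $\frac{n-1}2-\frac1n<\frac ab<\frac{n-1}2$. Let $G=\mathrm{SL}_n(\RR)\times\RR_{>0}$ act on $\RR^n\oplus\mathfrak{sl}_n(\RR)$, where $t\in\RR_{>0}$ acts by $(t^a,t^{-b})$. Take $w=(v,X)$, with $v=(1,\dots,1)$ and $X$ diagonal with distinct eigenvalues. Then $\beta=0$ is an interior point, and for $\hg=\ggo$
\[
\frac{\sum c_\alpha\varepsilon_\gamma(w_\alpha)}{\sum c_\alpha\kappa_\alpha}=\frac ab+\frac1n>\frac{\hgt(\ggo)}2 .
\]

Nevertheless $G\cdot w$ is not distinguished. Let $\lambda\in\mathfrak{sl}_n(\RR)$ have eigenvalue $j-\frac{n-1}2$ on $X^jv$, for $0\le j<n$. It has eigenvalue $-\frac{n-1}{2}$ on $v$, and the eigenvalues of $\ad\lambda$ occurring in $X$ are at most $1$. For $\frac1b<s<\frac{n-1}{2a}$, the one-parameter group generated by $(\lambda,s)$ therefore drives $w$ to $0$. So $m$ has no zero on $G\cdot w$, and a critical point would give a nonzero $(Y,\sigma)\in\ggo$ with
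\[
Yv+\sigma av=\rho v,\qquad [Y,X]-\sigma bX=\rho X
\]
for some $\rho\in\RR$. The second equation forces $\rho=-\sigma b$ and $Y$ diagonal. The first then forces $Y=0$ and $\sigma=0$, a contradiction.
\end{example}

\section{Applications}\label{sec5}

\subsection{Forms in any number of variables}

Let $G=\mathrm{GL}_n(\RR)$ act on $\mathrm{Sym}^d\RR^n=\RR[x_1,\dots,x_n]_d$. We identify $\ag$ with Euclidean $\RR^n$, so that $x^\alpha$ has weight $\alpha$ (the opposite sign to \cite{FC}), and we take $\hg=\ggo$. Fix a nonempty set $S$ of exponents and put $\beta=\mcc(S)$. A statement about \emph{generic} $f=\sum_{\alpha\in S}a_\alpha x^\alpha$ is one that holds for all coefficients outside a proper algebraic subset. By Lemma \ref{cancel} we may assume that $f$ and $f_0$ are general.

An element $u\in N_\xi(\ggo)$ adds to each $x_i$ a combination of the $x_j$ with $\xi_j>\xi_i$. Put
\[
\eta_i=\deg_\xi(ux_i),\qquad \delta_i=\eta_i-\xi_i\ge0,
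\]
so that $\deg_\xi(ux^\alpha)=\ip{\alpha}{\eta}$. Draw an arrow $i\to j$ if $j\ne i$ and $x_j$ occurs in $ux_i$. Then $0<\xi_j-\xi_i\le\delta_i$.

The matrices $u-1$ and $\log u$ are polynomials in one another without constant term. So $\Gamma(u)$ consists of the roots in the cone spanned by the $e_j-e_i$ with $i\to j$. These are the roots $e_l-e_k$ for which there is a directed path from $k$ to $l$. Hence $\omega(\xi,u)\le\sum\delta_i$, and
\begin{equation}\label{chain}
\deg_\xi(uf)\ge\max_{\alpha\in S}\ip{\alpha}{\eta}-\omega(\xi,u)
\ge\ip{\beta}{\eta}-\sum_i\delta_i
=\ip{\beta}{\xi}+\sum_i(\beta_i-1)\delta_i .
\end{equation}
The same estimate holds for $f_0$.

The algebra $\zg$ is block diagonal up to a permutation, and the elements of $\ag_0$ are constant on each block. In particular $\beta$ is. If $\beta_i=0$, then $x_i$ does not occur in $f_0$, so $e_i\in\ag_0$ and $\{i\}$ is a block. Consequently, for $u\in N_\xi(\zg)$ we can have $\delta_i>0$ only if $\beta_i$ is positive and \emph{repeated}, that is, equal to another coordinate of $\beta$.

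\begin{theorem}\label{forms}
Let $f$ be a generic form with support $S$.
\begin{enumerate}
\item If no repeated coordinate of $\beta$ lies in $(0,1)$ and $\beta\in\inte\CH(S)$, then $\mathrm{GL}_n(\RR)\cdot f$ is distinguished.
\item If no coordinate of $\beta$ lies in $(0,1]$, then $\mathrm{GL}_n(\RR)\cdot f$ is distinguished if and only if $\beta\in\inte\CH(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $f=f_0$, and \eqref{chain} gives $\deg_\xi(uf)\ge\ip{\beta}{\xi}$ for $u\in N_\xi(\zg)$. By Proposition \ref{exist} we may assume that equality holds for some $u\ne1$. Then every step of \eqref{chain} is an equality. So $\eta\in\ag_0$, $\omega(\xi,u)=\sum\delta_i$, and $\beta_i=1$ whenever $\delta_i>0$.

A path realizing $\omega(\xi,u)$ must therefore pass through every $i$ with $\delta_i>0$, and each of its arrows $i\to j$ satisfies $\xi_j=\eta_i$. As $\eta$ is constant on blocks, this gives $\delta_j=0$. So the path is a single arrow $k\to l$, and $\xi=\eta-\delta_ke_k$ with $\beta_k=1$. The form $uf$ is an eigenvector of $\eta$ with eigenvalue $\ip{\beta}{\eta}$, while $\deg_\xi(uf)=\ip{\beta}{\eta}-\delta_k$. It follows that $x_k$ divides $uf$. Hence $f$ is divisible by $\ell=u^{-1}x_k$, a linear form involving both $x_k$ and $x_l$.

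If $\dim\CH(S)\ge2$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo} shows that a generic $f$ is a monomial times an irreducible polynomial. Then $f$ is a monomial times $\ell$, and the $k$-th coordinate of the interior point $\beta$ is not an integer. This is a contradiction.

So $\CH(S)$ is a segment. It is parallel to $e_k-e_l$, since the Newton polytope of $\ell$ is a Minkowski summand of it. As $\beta_k=\beta_l=1$, the form $f$ is a monomial in the other variables times a quadratic form in $x_k,x_l$ containing both squares. Generically the latter is equivalent to $\pm x_k^2\pm x_l^2$. The resulting form is nice, and its orbit is distinguished by Theorem \ref{main}.

(2) Sufficiency follows from (1). Suppose that the orbit is distinguished. By \eqref{chain} for $f_0$ and Proposition \ref{exist}, $f\in\Sc_\beta$. Proposition \ref{converse} gives $f=u^{-1}f_0$, with $\xi\in\ag_0$ and $u\in N_\xi(\ggo)$. The variables with $\beta_i=0$ do not occur in $f_0$, so we may redefine $u^{-1}$ to fix them. Now \eqref{chain} gives $\sum_{\beta_i>1}(\beta_i-1)\delta_i\le0$. Thus $u=1$ and $f=f_0$.
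\end{proof}

The stratum can often be read off below the threshold $1$ as well.

\begin{theorem}\label{strata}
Let $b$ be the least positive repeated coordinate of $\beta$, with $b=\infty$ if there is none. Suppose that $b\ge1$, or that every monomial of $f_0$ has degree at least two in the variables $x_i$ with $\beta_i\le b$. Then a generic form $f$ with support $S$ lies in $\Sc_\beta$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{exist}. Its hypothesis follows from \eqref{chain} for $f_0$ if $b\ge1$, and from Lemma \ref{modp} otherwise.
\end{proof}

For ternary forms of degree $d\ge2$, the only values of $\beta$ left out are the permutations of $(\frac12,\frac12,d-1)$. By \cite[Lemma 5.4]{FC}, these do not label strata.

Example \ref{rankone} shows that the value $1$ must be excluded in Theorem \ref{forms}(2). We now show that no rational value in $(0,1)$ can be admitted in Theorem \ref{forms}(1).

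\begin{example}
Let $3\le d<n$. Name the variables $y_1,y_2,z_1,\dots,z_{d-1}$ and $x_i$ for $d+1<i\le n$, and put $z=z_1\cdots z_{d-1}$. Let $S$ correspond to the monomials $zy_1,zy_2,y_1^d,y_2^d,x_i^d$. Their exponents, with coefficients $\frac12,\frac12,\frac1{2d},\frac1{2d},\frac1d$, add up to $(1,\dots,1)$. So $\beta=(\frac dn,\dots,\frac dn)$ is an interior point.

A generic $f$ lies in $\Sc_\beta$ by Theorem \ref{strata}. If its orbit were distinguished, then $\mathrm{SL}_n(\RR)\cdot f$ would be closed, by Theorem \ref{known}(3). After a linear change of $y_1,y_2$ we have
\[
f=zs+g(s,y)+\sum a_ix_i^d,
\]
where $g$ has no multiple factor and $g(0,y)\ne0$. The substitution $(s,z_1)\mapsto(ts,t^{-1}z_1)$, with $t\to0$, degenerates $f$ to $f'=zs+g(0,y)+\sum a_ix_i^d$. The set $\{\nabla f=0\}=\{x=y=s=z=0\}$ is a union of $d-1$ linear subspaces of dimension $d-2$. For $f'$ there are $\binom d2$ such subspaces. So $f'$ is not in the orbit of $f$, and that orbit is not distinguished.
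\end{example}

\subsection{Tensors and two-step nilpotent Lie algebras}

Let $d\ge2$ and $n_1\ge n_2\ge\dots\ge n_d$. A tensor in $\RR^{n_1}\otimes\dots\otimes\RR^{n_d}$ is \emph{semistable} if $0$ is not in the closure of its orbit under $\prod_j\mathrm{SL}_{n_j}(\RR)$. Call a set $S\subseteq\prod_j\{1,\dots,n_j\}$ \emph{balanced} if it carries a probability measure whose $d$ marginals are uniform. The support of a semistable tensor is balanced, as one sees by using diagonal one-parameter subgroups.

\begin{theorem}\label{tensors}
The following conditions are equivalent.
\begin{enumerate}
\item For every balanced $S$, a generic tensor with support $S$ is semistable.
\item $n_1=n_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard tensors as multilinear forms in $n=\sum n_j$ variables. Their weights lie in a product of simplices. Its point $\beta$ of least norm has coordinates $1/n_j$ on the $j$-th group of variables, and $S$ is balanced exactly when $\mcc(S)=\beta$.

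Suppose that $n_1=n_2$. Theorem \ref{strata} applies with $b=1/n_1$, so a generic $f$ with balanced support lies in $\Sc_\beta$. If $f$ were not semistable, Theorem \ref{known}(3) would give $k\in\prod\mathrm{SO}(n_j)$ with $\beta\notin\CH(\Rw(kf))$. Then $\|\mcc(\Rw(kf))\|>\|\beta\|$, and Lemma \ref{lower} would contradict $f\in\Sc_\beta$.

Suppose that $n_1>n_2$. Let $S$ consist of the tuples $(i_1,\dots,i_d)$ for which the open intervals $(\frac{i_j-1}{n_j},\frac{i_j}{n_j})$ have a common point. Lebesgue measure shows that $S$ is balanced. In $S$, the equality $i_2=1$ forces $i_j=1$ for all $j\ge3$. Call the first two groups of variables $x$ and $y$. In any tensor with support $S$, the terms containing $y_1$ then have a common linear factor in $x$. After a change of basis this factor is $x_1$.

Give $y_1$ the weight $1$, $x_1$ the weight $-1$, and all other variables the weight $0$. Subtract the mean within each group. Every term now has weight at most $\frac1{n_1}-\frac1{n_2}<0$, so the tensor is not semistable.
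\end{proof}

\begin{remark}
A bilinear map $\mu\colon E_1\times E_2\to E_3$ defines a two-step nilpotent Lie algebra on $E_1\oplus E_2\oplus E_3$. Suppose that the two largest of the three dimensions are equal, and that $\mu$ is generic with balanced support. By Theorem \ref{tensors}, a point of least norm in the closure of its $\prod\mathrm{SL}(E_j)$-orbit is nonzero. The moment of that point is scalar on each $E_j$, so it is critical. Thus $\mu$ degenerates to a nilsoliton with moment $\mcc(\Rw(\mu))$, whether or not the basis is nice.
\end{remark}

\section{Appendix}

\subsection{Reduction modulo a prime}

The first step below uses the coefficient that defines the Hasse invariant of a hypersurface and Glynn's modular hyperdeterminant \cite{Gl}. The second uses the trace of Frobenius, a standard tool in the theory of Frobenius splittings. We keep the notation of Theorem \ref{strata}. Call $x_i$ \emph{light} if $\beta_i\le b$, and \emph{heavy} otherwise.

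\begin{lemma}\label{modp}
Suppose that $b<\infty$ and that every monomial of $f_0$ has degree at least two in the light variables. Then, for generic $f$, we have $\deg_\xi(uf_0)\ge\ip{\beta}{\xi}$ for all $\xi\in\ag$ and $u\in N_\xi(\zg)$.
\end{lemma}

\begin{proof}
Regard the coefficients $a_\alpha$ of $f_0$ as indeterminates. As $\xi$ varies, the conditions
\begin{equation}\label{bad}
u\in N_\xi(\zg),\qquad \deg_\xi(uf_0)<\ip{\beta}{\xi}
\end{equation}
give finitely many systems of polynomial equations over $\QQ[a]$ for the entries of $u$. By the Nullstellensatz, it is enough to show that none of them has a solution over the algebraic closure of $\QQ(a)$.

Suppose that $u$ is a solution. It mixes only variables with equal $\beta_i$, and it fixes those with $\beta_i<b$. Let $R$ be the ring generated by the $a_\alpha$, the entries of $u$ and the inverses of its nonzero entries. After inverting one more element, $R$ is stable under the derivations $\partial/\partial a_\alpha$. For almost all primes $p$ we have $R/pR\ne0$.

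The point $\beta$ is rational, so it is a rational convex combination $\sum c_\alpha\alpha$ of $\Rw_0(f)$. By Dirichlet's theorem we can choose such a prime $p$ for which $N=(p-1)/b$ and all $\rho_\alpha=Nc_\alpha$ are integers. Put $\nu=N\beta=\sum\rho_\alpha\alpha$. Then $\nu_i\le p-1$ for light variables, with equality if $\beta_i=b$, and $\nu_i\ge p$ for heavy ones. Every monomial of $f_0$ contains a light variable, so $\rho_\alpha\le p-1$. Below, $\sum'$ and $\prod'$ run over the heavy variables.

\emph{Step 1: the light variables.} For a polynomial $Q$, let $E(Q)$ be the coefficient of $\prod_{\text{light}}x_i^{\nu_i}$ in $Q$. It is a polynomial in the heavy variables. Let $D$ be the ring generated over $R\otimes\ZZ_{(p)}$ by the heavy variables and the divided powers $x_i^j/j!$ of the light ones. It is stable under $u$. Since $\nu_i<p$ for light variables, the elements of $E(pD)$ vanish modulo $p$.

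The hypothesis gives $x^{j\alpha}/j!\in j!\,D$ for all $\alpha\in\Rw_0(f)$ and $j\geq0$. Therefore
\[
\frac{f_0^N}{N!}\equiv P:=\sum_{\substack{|\tau|=N\\ 0\le\tau_\alpha<p}}\frac{a^\tau}{\tau!}\,x^{\sum\tau_\alpha\alpha}\pmod{pD}.
\]
Applying $u$, we get $E(uP)\equiv E((uf_0)^N/N!)$ modulo $p$.

From now on we work over $R/pR$. Consider the polynomial ring in the variables with $\beta_i=b$, modulo their $p$-th powers. The element $u$ acts on this quotient. Being unipotent, it fixes the line of top degree, which is spanned by $\prod x_i^{p-1}$. Hence $E(uP)=uE(P)$. With $h=E(P)$, condition \eqref{bad} gives
\begin{equation}\label{step1}
\deg_\xi(uh)<\textstyle\sum'\nu_i\xi_i .
\end{equation}

\emph{Step 2: the heavy variables.} For heavy $x_i$ put $r_i=\nu_i-p+1$, and choose an integer $s_i\ge0$ with $p\mid r_i+s_i$. Let $C=\prod'(\partial/\partial x_i)^{p-1}$. Since $(\partial/\partial x_i)^p=0$, the same top-degree argument shows that $C$ commutes with $u$. By \eqref{step1}, the polynomial $g=C(x^sh)$ satisfies
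\[
\deg_\xi(ug)<\textstyle\sum's_i\eta_i+\sum'r_i\xi_i,\qquad\text{where }\eta_i=\deg_\xi(ux_i).
\]

All exponents of $x$ in $g$ are divisible by $p$. The coefficients of $(ux_i)^p$ are $p$-th powers, so they are killed by every derivation. Thus $\partial^\rho(ug)=u(\partial^\rho g)$, where $\partial^\rho=\prod(\partial/\partial a_\alpha)^{\rho_\alpha}$. This operator does not raise $\deg_\xi$, and it kills every term of $P$ except the one with $\tau=\rho$. So $\partial^\rho g=\pm x^{r+s}$.

The nonzero entries of $u$ are units, whence $\deg_\xi(ux^{r+s})=\sum'(r_i+s_i)\eta_i$. We conclude that $\sum'r_i\eta_i<\sum'r_i\xi_i$. This is impossible, since $r_i\geq0$ and $\eta_i\ge\xi_i$.
\end{proof}

\end{document}
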